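\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[top=85pt,bottom=85pt,left=65pt,right=65pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\Rspace{\mathbf{R}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{Radon numbers and Betti numbers without Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a family of sets in $\R^d$ all of whose intersections have their
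first $\lceil d/2\rceil$ reduced $\Z_2$-Betti numbers at most $b$. Pat\'akov\'a
proved that the Radon number of $\F$ is bounded by a function of $b$ and $d$.
We give a short, self-contained proof of this theorem. The iterated Ramsey
argument and the barycentric subdivisions of the original proof are replaced by
one random permutation and a dimension count in relative homology. The proof
also lowers the bound from tower type to $2^{O(d^2)}(b+1)^{\lceil d/2\rceil+1}$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Radon \cite{Radon}, every set of $d+2$ points in
$\R^d$ has a partition into two parts with intersecting convex hulls. The same
question can be asked for the hull operator of any set system.

Let $\F$ be a family of subsets of a set $X$. For $S\subseteq X$, the
\emph{$\F$-hull} $\conv_\F(S)$ is the intersection of the members of $\F$
containing $S$; it equals $X$ when no member contains $S$. A \emph{Radon
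partition} of $P\subseteq X$ is a partition $P=P_1\sqcup P_2$ with
$\conv_\F(P_1)\cap\conv_\F(P_2)\neq\emptyset$. The \emph{Radon number} $r(\F)$
is the least $r$ for which all $r$-element subsets of $X$ have a Radon
partition, or $\infty$ if there is no such $r$.

Pat\'akov\'a \cite{Patakova} showed that for $X=\R^d$ the Radon number is
bounded as soon as the low-dimensional Betti numbers of the intersections of
members of $\F$ are bounded. Here we give a simpler proof of her theorem, which
also yields a bound polynomial in the Betti numbers
(Theorem~\ref{t:main}).

\section{Results}

\heading{Homological complexity.}
All chains and homology groups have coefficients in $\Z_2$, and the homology of
a topological space is singular homology. Following \cite{Patakova}, for a
family $\F$ of sets in a topological space we write
\[
 HC_k(\F)=\sup\Bigl\{\widetilde\beta_i\Bigl(\bigcap\G\Bigr)\colon
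 \emptyset\neq\G\subseteq\F,\ 0\le i<k\Bigr\},
\]
where $\widetilde\beta_i$ is the $i$th reduced Betti number. The following is
\cite[Theorem~2.1]{Patakova} with an explicit bound.

\begin{theorem}\label{t:main}
Let $b,d\ge 0$ be integers. Every family $\F$ of sets in $\R^d$ with
$HC_{\lceil d/2\rceil}(\F)\le b$ satisfies
\[
 r(\F)\le \bigl(2^{2d+7}(b+1)\bigr)^{\lceil d/2\rceil+1}.
\]
\end{theorem}

As in \cite{Patakova}, the family may be infinite and its members are arbitrary
subsets of $\R^d$.

\subsection{Consequences and related results}
The idea of deriving Helly-type theorems from non-embeddability by a Ramsey
argument is due to Matou\v sek \cite{Matousek}. Goaoc, Pat\'ak, Pat\'akov\'a,
Tancer and Wagner \cite{GPPTW} carried it over to chain maps and bounded the
Helly number in terms of Betti numbers, and Pat\'akov\'a \cite{Patakova}
extended their method to Radon numbers. Her proof applies the hypergraph Ramsey
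theorem twice in each dimension, rearranges the resulting sets using a dense
linear order, and cancels homology classes in a barycentric subdivision. The
bound it gives is of tower type.

Pat\'ak \cite{Patak} simplified the step concerning connected components. He
obtained $r(\F)=O(b^{2d+3})$ for fixed $d$, under the additional assumption that
the homology in degrees $1,\ldots,\lceil d/2\rceil-1$ vanishes. The recent
survey \cite{Survey} still presents the general case through Ramsey's theorem,
and notes that it is not known whether Pat\'ak's technique can be combined with
it. We are not aware of an earlier proof of the general case that avoids
Ramsey's theorem or gives a polynomial bound.

Since the Helly number is smaller than the Radon number \cite{Levi}, the bound in
Theorem~\ref{t:main} holds for the Helly number of $\F$ as well. Further
consequences of a bounded Radon number, such as the fractional Helly theorem of
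Holmsen and Lee \cite{HolmsenLee}, are described in \cite{Patakova}.

\heading{Organization of the paper.}
Section~\ref{s:technique} derives Theorem~\ref{t:main} from the homological van
Kampen--Flores theorem, which is also the topological input of the earlier
proofs. Section~\ref{s:vk} supplies a proof of that known theorem, so that the
paper depends only on textbook algebraic topology. Section~\ref{s:discussion}
treats other ambient spaces and states an open problem.

\section{Technique}\label{s:technique}

We keep the outer plan of \cite{GPPTW,Patakova}: map a non-embeddable complex
$K$ to $\R^d$ by a chain map so that disjoint faces land in the hulls of disjoint
point sets. What is new is the construction of this map. We start from a
constant chain map on the whole of $K$ and push the faces into their hulls, one
dimension at a time. The obstruction to pushing a face lies in a relative
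homology group of dimension at most $2b+1$, and it is likely to disappear when
enough random points are added to the hull.

Two standard ideas are used. The pushing is a chain-level version of the
compression lemma of homotopy theory \cite[Lemma~4.6]{Hatcher}. The probability
estimate is a symmetry argument of the kind known in computational geometry as
backwards analysis, or the sampling lemma \cite{Seidel,GaertnerWelzl}.

\heading{Notation \& convention.}
Simplicial complexes are finite and abstract, and faces are non-empty unless we
say otherwise. We write $C_*(K)$ for the simplicial chains of a complex $K$ and
$C_*(\Rspace)$ for the singular chains of a space $\Rspace$. The support
$\supp c$ of a singular chain $c$ is the union of the images of its simplices.

\subsection{Homological almost-embeddings}

\begin{definition}[\cite{GPPTW}]
A chain map $\gamma\colon C_*(K)\to C_*(\Rspace)$ is \emph{nontrivial} if it
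sends each vertex to a sum of an odd number of points. It is a \emph{homological
almost-embedding} if, moreover,
$\supp\gamma(\sigma)\cap\supp\gamma(\tau)=\emptyset$ for all disjoint faces
$\sigma,\tau$.
\end{definition}

\begin{theorem}[Homological van Kampen--Flores theorem \cite{GPPTW}]\label{t:vk}
For every $d\ge1$ there is a complex of dimension $\lceil d/2\rceil$, with fewer
than $2^{d+3}$ faces, that has no homological almost-embedding into $\R^d$.
\end{theorem}

By \cite[Corollary~14]{GPPTW}, the $\lceil d/2\rceil$-skeleton of the
$(d+2)$-simplex is such a complex. In Section~\ref{s:vk} we verify the theorem
directly for another one.

\subsection{Constrained chain maps}
The main step is the following proposition.

\begin{proposition}\label{p:main}
Let $K$ be a complex of dimension $k\ge1$ with $f$ faces, let $b\ge 0$ be an
integer, and let $P$ be a finite set of at least
\[
 n=\bigl(1+(2b+1)f^2\bigr)^{k+1}
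\]
points in a topological space $\Rspace$. Suppose that to each $S\subseteq P$ is
assigned a set $X_S$ with $S\subseteq X_S\subseteq\Rspace$, in such a way that
$X_S\subseteq X_T$ for $S\subseteq T$, and $\widetilde\beta_i(X_S)\le b$ for
$0\le i<k$.

Then there are non-empty sets $\Phi(\sigma)\subseteq P$, one for each face
$\sigma$ of $K$, and a nontrivial chain map
$\gamma\colon C_*(K)\to C_*(\Rspace)$ such that
\begin{enumerate}
 \item[(i)] $\Phi(\sigma)\cap\Phi(\tau)=\emptyset$ whenever
 $\sigma\cap\tau=\emptyset$;
 \item[(ii)] $\supp\gamma(\sigma)\subseteq X_{\Phi(\sigma)}$ for every face
 $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} assuming Proposition~\ref{p:main}]
The case $d=0$ is trivial, so let $d\ge 1$ and take $K$ from
Theorem~\ref{t:vk}. Then $k=\lceil d/2\rceil$ and
$1+(2b+1)f^2\le 2^{2d+7}(b+1)$, so it is enough to find a Radon partition of any
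set $P\subseteq\R^d$ of $n$ points.

Put $X_S=\conv_\F(S)$. This set is either $\R^d$ or the intersection of a
non-empty subfamily of $\F$, so Proposition~\ref{p:main} applies. The resulting
$\gamma$ is not a homological almost-embedding. Hence $\gamma(\sigma)$ and
$\gamma(\tau)$ have intersecting supports for some disjoint faces $\sigma,\tau$.
By (i) and (ii), the sets $\Phi(\sigma)$ and
$P\setminus\Phi(\sigma)\supseteq\Phi(\tau)$ form a Radon partition of $P$.
\end{proof}

\subsection{Probabilistic part of the proof}
For the rest of Section~\ref{s:technique} we work under the assumptions of
Proposition~\ref{p:main}.

We have no bound on the $k$th homology of $X_S$, so we first discard it. Let
$C(S)$ be the chain complex that agrees with $C_*(X_S)$ in degrees at most $k$,
has a copy of the space of $k$-cycles of $X_S$ in degree $k+1$ (with the
inclusion as the boundary map), and is zero in higher degrees. Its homology
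$H_i(S)$ equals $H_i(X_S)$ for $i<k$ and vanishes for $i=k$. Thus
$\dim H_0(S)\le b+1$, and $\dim H_i(S)\le b$ for $1\le i\le k$.

For $S\subseteq T$, the complex $C(S)$ is a subcomplex of $C(T)$. Let $H_i(T,S)$
denote the homology of the quotient. The exact sequence
$H_i(T)\to H_i(T,S)\to H_{i-1}(S)$ gives
\begin{equation}\label{e:dim}
 \dim H_i(T,S)\le 2b+1\qquad\text{for } 0\le i\le k.
\end{equation}

\begin{definition}
Let $S\subseteq A\subseteq P$ and $U\subseteq P\setminus A$. We say that $U$
\emph{compresses $(A,S)$ in degree $i$} if for every $c\in C_i(A)$ with
$\partial c\in C_{i-1}(S)$ there is $h\in C_{i+1}(A\cup U)$ such that
$c+\partial h\in C_i(S\cup U)$.
\end{definition}

\begin{lemma}\label{l:sampling}
Let $0\le i\le k$ and $N\ge1$ be integers, let $S\subseteq A\subseteq P$, and let
$U\subseteq P\setminus A$ have size $N\cdot|A\setminus S|$. For a uniformly
random permutation $\pi$ of $P$, the probability that $\pi U$ does not compress
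$(\pi A,\pi S)$ in degree $i$ is at most $(2b+1)/(N+1)$.
\end{lemma}

\begin{proof}
Put $B_0=A\setminus S$ and $T=A\cup U$, and split $U$ into blocks
$B_1,\ldots,B_N$ of size $|B_0|$. For $0\le j\le N$, let $W_j$ be the image of
the map
\[
 H_i\bigl(\pi(S\cup B_j),\pi S\bigr)\longrightarrow H_i(\pi T,\pi S)
\]
induced by inclusion. Call $j$ \emph{exceptional} if
$W_j\not\subseteq\sum_{l\ne j}W_l$. If for each exceptional $j$ we pick a vector
of $W_j$ outside this sum, the picked vectors are linearly independent. By
\eqref{e:dim}, there are at most $2b+1$ exceptional indices.

Precomposing $\pi$ with a permutation that exchanges $B_0$ with $B_j$ and fixes
all other points preserves the distribution of $\pi$. It exchanges $W_0$ with
$W_j$ and leaves the other $W_l$ unchanged. So all $N+1$ indices are equally
likely to be exceptional, and $0$ is exceptional with probability at most
$(2b+1)/(N+1)$.

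Suppose that $0$ is not exceptional, and let $c\in C_i(\pi A)$ satisfy
$\partial c\in C_{i-1}(\pi S)$. The class of $c$ lies in
$W_0\subseteq W_1+\cdots+W_N$. This means that
\[
 c=c_1+\cdots+c_N+s+\partial h
\]
with $c_j\in C_i(\pi(S\cup B_j))$, $s\in C_i(\pi S)$ and $h\in C_{i+1}(\pi T)$.
Hence $c+\partial h\in C_i(\pi S\cup\pi U)$.
\end{proof}

\subsection{The induction}\label{s:induction}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We first fix $\Phi$ and then construct $\gamma$.

\heading{Definition of $\Phi$.}
Let $N=(2b+1)f$, and let $A_0=\{x\}$ for some $x\in P$. For $i=0,\ldots,k$ in
turn, give each $i$-face $\sigma$ a set $U_\sigma$ of
$N\cdot|A_i\setminus S_\sigma|$ points of $P$ that have not been used before,
where
\[
 S_\sigma=\bigcup_{\emptyset\neq\tau\subsetneq\sigma}U_\tau\subseteq A_i,
 \qquad\text{and then put}\qquad
 A_{i+1}=A_i\cup\bigcup_{\dim\sigma=i}U_\sigma .
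\]
Since $|A_{i+1}|\le(1+fN)|A_i|$, this takes at most $(1+fN)^{k+1}=n$ points.
Each $U_\sigma$ is non-empty, because $x\in A_i\setminus S_\sigma$.

Apply a random permutation of $P$ to $x$ and to all these sets. We have
$f(2b+1)/(N+1)<1$, so by Lemma~\ref{l:sampling} and the union bound there is an
outcome in which
\begin{equation}\label{e:good}
 U_\sigma\text{ compresses }(A_i,S_\sigma)\text{ in degree }i,
 \quad\text{for all $i$ and all $i$-faces $\sigma$}.
\end{equation}
Fix this outcome and set
$\Phi(\sigma)=S_\sigma\cup U_\sigma=\bigcup_{\emptyset\ne\tau\subseteq\sigma}U_\tau$.
The sets $U_\tau$ are pairwise disjoint, so (i) holds.

\medskip
For $i=0,\ldots,k+1$ we now construct a nontrivial chain map
$\gamma_i\colon C_*(K)\to C(A_i)$ such that $\gamma_i(\tau)\in C(\Phi(\tau))$ for
all faces $\tau$ of dimension less than $i$.

\heading{Induction basis.}
Let $\gamma_0$ send every vertex to $x$ and every other face to $0$.

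\heading{Induction step.}
Let $i\le k$ and let $\sigma$ be an $i$-face. Each proper face $\tau$ of $\sigma$
has $\Phi(\tau)\subseteq S_\sigma$, so
$\partial\gamma_i(\sigma)=\gamma_i(\partial\sigma)\in C(S_\sigma)$. By
\eqref{e:good} there is $h(\sigma)\in C_{i+1}(A_{i+1})$ with
$\gamma_i(\sigma)+\partial h(\sigma)\in C(\Phi(\sigma))$. Let $h$ vanish on the
faces of all other dimensions, extend it linearly, and put
\[
 \gamma_{i+1}=\gamma_i+\partial h+h\partial .
\]
This is a chain map to $C(A_{i+1})$. It agrees with $\gamma_i$ below dimension
$i$, and it sends each $i$-face $\sigma$ to
$\gamma_i(\sigma)+\partial h(\sigma)\in C(\Phi(\sigma))$. It is nontrivial,
because the boundary of a $1$-chain consists of an even number of points.

\medskip
Finally, $\gamma=\gamma_{k+1}$ takes values in degrees at most $k$, where
$C(S)$ is the singular complex of $X_S$. So $\gamma$ is a nontrivial chain map to
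$C_*(\Rspace)$ satisfying (ii).
\end{proof}

\section{The homological van Kampen--Flores theorem}\label{s:vk}

This section contains no new result. We run the usual deleted product argument
on van Kampen's join complex \cite{vanKampen} and finish with the homological
Borsuk--Ulam theorem (compare \cite{Walker,GPPTW}).

\begin{proof}[Proof of Theorem~\ref{t:vk}]
Let $k=\lceil d/2\rceil$. Take disjoint triples $\{u_j,v_j,w_j\}$ for
$0\le j\le k$, and let the faces of $K$ be the sets with at most one element in
each triple. Then $\dim K=k$, and $K$ has $4^{k+1}-1<2^{d+3}$ faces. Let $D$ be
the subcomplex of $C_*(K)\otimes C_*(K)$ spanned by the $\sigma\otimes\tau$ with
$\sigma\cap\tau=\emptyset$, and let $t$ exchange the two factors. We first find
chains $c_i\in D_i$, $0\le i\le 2k$, such that
\begin{equation}\label{e:chains}
 c_0\text{ has an odd number of terms},\qquad
 \partial c_i=(1+t)c_{i-1}\quad\text{for }i\ge1 .
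\end{equation}

For this computation we allow the empty face and use the augmented boundary
$\tilde\partial$, which sends a vertex to $\emptyset$. Terms that involve
different triples are multiplied by
$(\sigma\otimes\tau)(\sigma'\otimes\tau')
=(\sigma\cup\sigma')\otimes(\tau\cup\tau')$. This product commutes with $t$, and
$\tilde\partial$ obeys the Leibniz rule. Put
\[
 a_j=u_j\otimes\emptyset,\qquad
 e_j=u_j\otimes v_j+w_j\otimes v_j+w_j\otimes u_j,\qquad
 z_j=(1+t)e_j .
\]
Then $\tilde\partial a_j=\emptyset\otimes\emptyset$,
$\tilde\partial e_j=(1+t)a_j$, $\tilde\partial z_j=0$ and $tz_j=z_j$. Hence the
chains
\[
 c_{2j}=z_0\cdots z_{j-1}e_j\quad(0\le j\le k),\qquad
 c_{2j-1}=z_0\cdots z_{j-1}a_j\quad(1\le j\le k)
\]
satisfy $\tilde\partial c_i=(1+t)c_{i-1}$ for $i\geq 1$. No $c_i$ has a term with
an empty factor, so the same identities hold for $\partial$ in $D$. As $c_0=e_0$
has three terms, \eqref{e:chains} follows.

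Suppose that $\gamma$ is a homological almost-embedding of $K$ into $\R^d$. The
cross product of singular chains, defined by the standard triangulation of a
product of simplices \cite[Section~3.B]{Hatcher}, gives a chain map
$\sigma\otimes\tau\mapsto\gamma(\sigma)\times\gamma(\tau)$ from $D$ to the
singular chains of $\{(y,y')\in\R^d\times\R^d\colon y\ne y'\}$. Over $\Z_2$ it
commutes with the exchange of factors. Compose it with the chain map induced by
$(y,y')\mapsto(y-y')/\|y-y'\|$. Since $\gamma$ is nontrivial and $d\le 2k$, we
obtain singular chains $c'_0,\ldots,c'_d$ in $S^{d-1}$ that satisfy
\eqref{e:chains} with $t$ the antipodal map.

Let $p\colon S^{d-1}\to\R P^{d-1}$ be the double cover. Each $p(c'_i)$ is a
cycle, because $p\circ(1+t)=0$. Consider the exact transfer sequence
\cite[Section~2.B]{Hatcher}
\[
 0\to C_*(\R P^{d-1})\to C_*(S^{d-1})\xrightarrow{\ p\ }C_*(\R P^{d-1})\to0,
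\]
whose first map sends $p(c)$ to $(1+t)c$. By \eqref{e:chains}, its connecting
homomorphism takes $[p(c'_i)]$ to $[p(c'_{i-1})]$. As $H_d(\R P^{d-1})=0$, all
these classes vanish. But $p(c'_0)$ is a sum of an odd number of points, so it is
not a boundary, a contradiction.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Other ambient spaces}
Proposition~\ref{p:main} holds in any space $\Rspace$. Suppose that a complex $K$
of dimension $k\ge1$ has no homological almost-embedding into $\Rspace$, and let
$n$ be as in the proposition. Then every family $\F$ in $\Rspace$ with
$HC_k(\F)\le b$ has $r(\F)\le n+1$. Indeed, given $n+1$ points without a Radon
partition, set one point $q$ aside. The hull of any set of the remaining points
misses $q$, so it is not $\Rspace$ and is therefore an intersection of members of
$\F$. The proof of Theorem~\ref{t:main} now gives a contradiction.

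If $K$ is a graph, it is enough to assume that $K$ has no continuous map to
$\Rspace$ under which disjoint faces have disjoint images. In the first induction
step of Section~\ref{s:induction}, the chain $\gamma_1(v)$ is homologous to $x$
in $X_{A_1}$, so it contains a point in the path component of $x$. We may take
$h(v)$ to be a path from $x$ to this point. Every vertex is then sent to a single
point, and the two points assigned to the ends of an edge $e$ can be joined by a
path in $X_{\Phi(e)}$. Every compact surface has a graph $K$ of the required kind
\cite{GMPPTW}. We thus recover \cite[Theorem~2.2]{Patakova}, which concerns
families with $HC_1(\F)\le b$ on a fixed compact surface, with the bound
$r(\F)=O((b+1)^2)$. The bound for surfaces in \cite{Patak}, which needs the
assumption only for hulls of small sets, is $O(b^6)$.

\subsection{Dependence on $b$}
Pat\'akov\'a \cite{Patakova} asked for upper and lower bounds on the Radon number
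in Theorem~\ref{t:main}. For $d\ge1$, the family of all subsets of $\R^d$ with at
most $b+1$ points has $HC_{\lceil d/2\rceil}(\F)\le b$ and $r(\F)>b+1$. So the
optimal exponent of $b$ lies between $1$ and $\lceil d/2\rceil+1$.

\begin{problem}
For fixed $d$, is the Radon number in Theorem~\ref{t:main} at most linear in $b$?
\end{problem}

\begin{thebibliography}{GMP+17}

\bibitem[GW01]{GaertnerWelzl}
B.~G\"artner and E.~Welzl.
A simple sampling lemma: analysis and applications in geometric optimization.
\emph{Discrete Comput. Geom.} 25:569--590, 2001.

\bibitem[GMP+17]{GMPPTW}
X.~Goaoc, I.~Mabillard, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner.
On generalized Heawood inequalities for manifolds: a van Kampen--Flores-type
nonembeddability result.
\emph{Israel J. Math.} 222:841--866, 2017.

\bibitem[GPP+17]{GPPTW}
X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner.
Bounding Helly numbers via Betti numbers.
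In \emph{A Journey Through Discrete Mathematics}, pages 407--447. Springer, 2017.
arXiv:1310.4613.

\bibitem[Hat02]{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem[HL21]{HolmsenLee}
A.~F. Holmsen and D.~Lee.
Radon numbers and fractional Helly theorems.
\emph{Israel J. Math.} 241:433--447, 2021. arXiv:1903.01068.

\bibitem[Lev51]{Levi}
F.~W. Levi.
On Helly's theorem and the axioms of convexity.
\emph{J. Indian Math. Soc.} 15:65--76, 1951.

\bibitem[Mat97]{Matousek}
J.~Matou\v sek.
A Helly-type theorem for unions of convex sets.
\emph{Discrete Comput. Geom.} 18:1--12, 1997.

\bibitem[Pat19]{Patak}
P.~Pat\'ak.
A sharper Ramsey theorem for constrained drawings.
arXiv:1909.08489.

\bibitem[PP26]{Survey}
P.~Pat\'ak and Z.~Pat\'akov\'a.
Helly-type problems from a topological perspective.
arXiv:2602.07552, 2026.

\bibitem[Pat24]{Patakova}
Z.~Pat\'akov\'a.
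Bounding Radon numbers via Betti numbers.
\emph{Int. Math. Res. Not.}, 2024. arXiv:1908.01677.

\bibitem[Rad21]{Radon}
J.~Radon.
Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten.
\emph{Math. Ann.} 83:113--115, 1921.

\bibitem[Sei93]{Seidel}
R.~Seidel.
Backwards analysis of randomized geometric algorithms.
In \emph{New Trends in Discrete and Computational Geometry}, pages 37--67.
Springer, 1993.

\bibitem[vK32]{vanKampen}
E.~R. van Kampen.
Komplexe in euklidischen R\"aumen.
\emph{Abh. Math. Sem. Univ. Hamburg} 9:72--78, 1932.

\bibitem[Wal83]{Walker}
J.~W. Walker.
A homology version of the Borsuk--Ulam theorem.
\emph{Amer. Math. Monthly} 90:466--468, 1983.

\end{thebibliography}

\end{document}
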